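# There is no Menger theorem for distant paths in graphs of bounded degree

Claude

*Autonomous unpublished manuscript*

## Abstract

Hendrey, Norin, Steiner and Turcotte conjectured that a graph of bounded degree has either $k$ paths between two given sets that are pairwise at distance at least $d$, or a separator of size $O(k)$ between those sets. We disprove this, and show that no function of $k$ suffices. There are graphs of maximum degree four with arbitrarily many disjoint $S$–$T$ paths but no three pairwise at distance at least three. There are subcubic examples for distance four. The same construction shows that Korhonen's induced grid theorem for graphs of bounded degree does not extend to distance three.

## 1. Introduction

All graphs are finite. An *$S$–$T$ path* is a path with one end in $S$ and the other in $T$. A set of vertices *separates* $S$ from $T$ if it meets every such path. Our subject is the following conjecture.

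**Conjecture** (Hendrey, Norin, Steiner and Turcotte [10, Conjecture 1.4]). *For all $\Delta$ and $d$ there is a constant $C$ such that the following holds for every $k$. If $G$ has maximum degree at most $\Delta$ and $S,T\subseteq V(G)$, then either there are $k$ $S$–$T$ paths pairwise at distance at least $d$, or at most $Ck$ vertices separate $S$ from $T$.*

This is the bounded-degree form of the coarse Menger problem of [3, 8]. A class of graphs has the *weak coarse Menger property* if for all $k,d$ there are $a,b$ such that, for every $G$ in the class and all $S,T\subseteq V(G)$, either

- there are $k$ $S$–$T$ paths pairwise at distance at least $d$, or
- the union of at most $a$ balls of radius $b$ separates $S$ from $T$.

For graphs of maximum degree at most $\Delta$, this property is equivalent to the conjecture with $Ck$ replaced by an arbitrary function of $k,d,\Delta$.

### Previous results

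The conjecture holds for $k=2$, by Albrechtsen, Huynh, Jacobs, Knappe and Wollan [3] and by Georgakopoulos and Papasoglu [8]. It holds for $d=2$, by Gartland, Korhonen and Lokshtanov [7] and by Hendrey et al. [10].

The weak coarse Menger property, or a stronger form of it, is known for:

- bounded path-width (Divoux, Nguyen, Scott and Seymour [6]);
- bounded genus (Blažej, Pilipczuk and Protopapas [4]);
- every proper minor-closed class (Liu [12]);
- graphs whose cycle space is generated by cycles of bounded length (Albrechtsen [1]).

On the negative side, Nguyen, Scott and Seymour [13] showed that $k-1$ balls of bounded radius do not always suffice, even in subcubic graphs. Those examples have separators of bounded size, so they satisfy the conjecture above.

The same authors [14] then showed that the class of all graphs does not have the weak coarse Menger property. Their recursion identifies the roots of unboundedly many gadgets. They reduced all other degrees to three, and left the bounded-degree case open: "we don't see how to fix this last vertex" [14, Section 3]. The variant that Albrechtsen and Davies [2] used to disprove the coarse grid conjecture also has a root of unbounded degree.

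### New results

**Theorem 1.** *Let $(\Delta,d)$ be $(4,3)$ or $(3,4)$. For every $m\ge1$ there are a graph $G$ of maximum degree at most $\Delta$ with fewer than $4^m$ vertices, sets $S,T\subseteq V(G)$ and a vertex $r$ such that:*

1. *there are $m$ vertex-disjoint $S$–$T$ paths;*
2. *of any two $S$–$T$ paths at distance at least $d$, one contains $r$.*

*In particular, no three $S$–$T$ paths are pairwise at distance at least $d$.*

So the conjecture is false, and subcubic graphs do not have the weak coarse Menger property. By the results above, neither $k=3$ nor $d=3$ can be lowered. The case $\Delta\le2$ is easy, so $(3,3)$ is the only pair $(\Delta,d)$ for which the conjecture remains undecided.

Together with Liu's theorem, Theorem 1 gives an exact dichotomy.

**Corollary 2.** *A class of graphs closed under topological minors has the weak coarse Menger property if and only if it omits some subcubic graph.*

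Korhonen [11] proved that graphs of bounded degree and large tree-width contain large grids as induced minors. Our examples show that this theorem also fails at distance three. Fat minors and quasi-isometries are defined in Section 4.

**Theorem 3.** *There are graphs $G_1,G_2,\dots$ of maximum degree at most four such that:*

1. *$G_h$ has tree-width at least $h/20-1$;*
2. *every $3$-fat minor of $G_h$ has tree-width at most $306$, so the $307\times307$ grid is not one;*
3. *for all $M,A,t$ and all sufficiently large $h$, the graph $G_h$ is not $(M,A)$-quasi-isometric to a graph with no $K_t$ minor.*

This refutes the bounded-degree versions of the coarse grid conjecture and of the weak fat minor conjecture, both proposed in the last section of [2].

### Method and credit

Nguyen, Scott and Seymour [13, 14] introduced the mechanism in which a conflict between two paths is pushed up a binary tree until one path must use the root. Albrechtsen and Davies [2] deleted the connections within the terminal sets of that construction. The terminals then carry a *linear order* that constrains distant paths. In their Erdős–Pósa counterexample they exploit this by connecting two terminal sets in *reverse* order.

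We use such a reversal at every step of the recursion. Informally, when two distant paths traverse one of our blocks, the upper path must visit the root. Put two blocks in series with a reversal between them. The upper path in the first block becomes the lower path in the second, so the two roots are visited by different paths. To create a conflict, it is now enough to join the two roots by a short path. No vertices are identified, and the short path supplies a new route from $S$ to $T$.

## 2. Twisted joins

Fix $d\ge3$. Two paths are *far* in a graph if their distance in that graph is at least $d$. Far paths remain far in any subgraph containing both.

Suppose a graph has a cyclically ordered set of vertices, called *terminals*. A *far cross* is a pair of far paths whose ends are four distinct terminals, with the ends of the two paths alternating in the cyclic order.

A *block* $(B,S,r,T)$ consists of a graph $B$, disjoint nonempty linearly ordered sets $S,T\subseteq V(B)$, and a *root* $r\in V(B)\setminus(S\cup T)$. Write $X^\uparrow$ and $X^\downarrow$ for an ordered set $X$ listed increasingly and decreasingly. The terminals of the block, in cyclic order, are
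$$S^\uparrow,\ r,\ T^\downarrow .$$
One should picture $S$ on the left, $T$ on the right and $r$ on top. The block is *good* if:

- **(F)** it has no far cross;
- **(R)** of any two far $S$–$T$ paths, one contains $r$.

The three-vertex path $srt$, with $S=\{s\}$ and $T=\{t\}$, is a good block. We call it the *trivial block*.

Let $(B_0,S_0,r_0,T_0)$ and $(B_1,S_1,r_1,T_1)$ be vertex-disjoint blocks with $|T_0|=|S_1|$. A *twisted join* of them is a block $(B,S,r,T)$ obtained as follows.

1. For each $i$, add an edge from the $i$th highest vertex of $T_0$ to the $i$th lowest vertex of $S_1$. Call the resulting graph $D$.
2. Obtain $B$ from $D$ by adding an $r_0$–$r_1$ path $L$ with new internal vertices, of length at least $2$ and at most $d-1$. Choose an internal vertex $r$ of $L$. Let $L_i$ be the component of $L-r$ containing $r_i$.
3. Let $S$ be either $S_0$, or $S_0$ with one vertex of $L_0$ added as its highest element. Let $T$ be either $T_1$, or $T_1$ with one vertex of $L_1$ added as its highest element.

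The definition is symmetric under simultaneously exchanging $S$ with $T$ and $0$ with $1$.

**Lemma 4.** *If $B_0$ and $B_1$ satisfy (F), then $D$ has no far cross with respect to the cyclic order*
$$S_0^\uparrow,\ r_0,\ T_1^\uparrow,\ r_1. \tag{1}$$

*Proof.* Take two disjoint round discs side by side. Place the terminals of $B_i$ on the boundary of disc $i$ in their cyclic order, with the second disc reflected as shown.

```
            r0
       .----*----.            .---------.
  high |         |------------|         | low
   S0  |   B0    |------------|   B1    | T1
   low |         |------------|         | high
       '---------'            '----*----'
                 T0          S1    r1
```

The edges between $T_0$ and $S_1$ can now be drawn as disjoint arcs in a band joining the discs. The discs and the band form a topological disc, whose boundary carries the terminals of $D$ in the order (1).

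Let $P,Q$ be far paths in $D$, each joining two distinct terminals of $D$. Cut them at every terminal of $B_0$ or $B_1$ that they contain. Each piece is an edge between $T_0$ and $S_1$, or a path in some $B_i$ between two of its terminals. Represent a piece of the first kind by its arc, and a piece of the second kind by the straight chord between its ends.

By (F), no chord of $P$ meets a chord of $Q$. Since $P$ and $Q$ are also vertex-disjoint, they are represented by disjoint curves in the large disc. By the Jordan curve theorem, their ends do not alternate. ∎

**Lemma 5.** *Every twisted join of two good blocks is good.*

*Proof.* We first record a consequence of (R).

> $(*)$ If two far paths in $D$ both start in $S_0$ and end in $B_1$, then one contains $r_0$. Symmetrically, if both start in $T_1$ and end in $B_0$, then one contains $r_1$.

Indeed, in the first case their initial segments up to their first vertices in $T_0$ are far $S_0$–$T_0$ paths in $B_0$.

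Let $P,Q$ be far paths in $B$. Since $L$ has length less than $d$, at most one of them meets $L$. We may therefore assume throughout that $Q$ avoids $L$, that is, $Q\subseteq D-\{r_0,r_1\}$.

**Proof of (R).** Suppose that $P,Q$ are $S$–$T$ paths and $r\notin P$. Then $Q$ is an $S_0$–$T_1$ path. The graph $B-r$ is $D$ with the pendant, possibly trivial, paths $L_0$ and $L_1$. Hence $P'=P\cap D$ is a path from $S_0\cup\{r_0\}$ to $T_1\cup\{r_1\}$.

The path $P'$ contains $r_0$, because either it starts there or $(*)$ applies to $P'$ and $Q$. Symmetrically, it contains $r_1$. The subpath of $P'$ between $r_0$ and $r_1$ forms a far cross with $Q$ in the order (1). This contradicts Lemma 4.

**Proof of (F).** Suppose that $P,Q$ form a far cross of $B$. The ends of $Q$ lie in $S_0\cup T_1$.

For an end $p$ of $P$ in $S_0\cup T_1$, let $P_p$ be the subpath from $p$ to the first vertex of $P$ on $L$. If $P$ avoids $L$, let $P_p=P$. Then $P_p\subseteq D$. Its last vertex $p'$ is $r_0$, or $r_1$, or the other end of $P$, which in that case lies in $S_0\cup T_1$.

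*Case 1: both ends of $Q$ lie in $S_0$, or both lie in $T_1$.* By symmetry, assume they lie in $S_0$. Exactly one end $p$ of $P$ lies in the interval of $S_0$ strictly between them. The vertex $p'$ is outside this interval. Hence $P_p$ and $Q$ form a far cross in the order (1), contrary to Lemma 4.

*Case 2: $Q$ joins $s\in S_0$ to $t\in T_1$.* Exactly one end $p$ of $P$ lies in
$$\{x\in S_0:x<s\}\cup\{x\in T_1:x<t\}.$$
By symmetry, assume $p\in S_0$. Then
$$p'\in\{x\in S_0:x>s\}\cup\{r_0\}\cup\{x\in T_1:x>t\}\cup\{r_1\}.$$
If $p'$ is in one of the first two sets, then $p,s,p',t$ occur in this order in (1), contrary to Lemma 4. So $P_p$ ends in $B_1$, and by its definition it avoids $r_0$. Since $Q$ also avoids $r_0$, this contradicts $(*)$. ∎

## 3. The counterexamples

### Proof of Theorem 1 for degree four and distance three

Let $d=3$, and let $G_1$ be the trivial block. Let $G_{h+1}$ be the twisted join of two copies of $G_h$ with
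$$L=r_0\,r\,r_1,\qquad S=S_0\cup\{r_0\},\qquad T=T_1\cup\{r_1\}.$$
By Lemma 5, each $G_h$ is good.

By induction, $G_h$ has $2^{h+1}-1$ vertices and $|S|=|T|=h$. Its root has degree two, the vertices of $S\cup T$ have degree at most three, and all other vertices have degree at most four.

Also by induction, $G_h$ has $h$ edge-disjoint $S$–$T$ paths with pairwise distinct ends. To obtain those of $G_{h+1}$, concatenate the paths of the two copies across the matching, and add the path $L$.

Every vertex lies on at most two of these paths, since three would use at least five edges at that vertex. Hence
$$\text{every set separating } S \text{ from } T \text{ in } G_h \text{ has at least } h/2 \text{ vertices.} \tag{2}$$
By Menger's theorem, $G_{2m-1}$ has $m$ vertex-disjoint $S$–$T$ paths. It has $4^m-1$ vertices and satisfies (R), as required. ∎

### Proof of Theorem 1 for degree three and distance four

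Let $d=4$. We construct good subcubic blocks $F_m$ such that:

- $|S|=|T|=m$;
- every terminal, including the root, has degree at most two;
- there are $m$ vertex-disjoint $S$–$T$ paths.

Let $F_1$ be the trivial block. To obtain $F_{m+1}$, take three copies of $F_m$, with roots $x,y,z$, and perform two twisted joins.

1. Join the first copy to the second using $L=x\,a\,b\,y$, with new root $b$. Add $a$ to $S$ and nothing to $T$.
2. Join the result to the third copy using $L=b\,r\,c\,z$, with new root $r$. Add nothing to $S$ and add $c$ to $T$.

In each step both matched sets have size $m$, and $L$ has length three. So $F_{m+1}$ is good by Lemma 5.

The matched terminals and the old roots each gain one edge, and the other old vertices gain none. The vertex $b$ has degree three, while $a,r,c$ have degree two. Thus the degree conditions hold.

Concatenating the paths of the three copies gives $m$ disjoint $S$–$T$ paths, and $a\,b\,r\,c$ is one more. Finally, $|V(F_m)|=5\cdot3^{m-1}-2<4^m$. ∎

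### Proof of Corollary 2

The following result is used only here and in part 3 of Theorem 3.

**Theorem** (Liu [12, Theorem 1.4]). *For every $t$, the class of graphs with no $K_t$ minor has the weak coarse Menger property.*

Suppose a class closed under topological minors omits a subcubic graph $J$. A subcubic minor is always a topological minor [5], so no member of the class has $J$ as a minor. Hence no member has a $K_{|V(J)|}$ minor, and Liu's theorem applies.

Otherwise the class contains every $F_m$. Balls of bounded radius in subcubic graphs have bounded size, so the property fails for $k=3$ and $d=4$. ∎

## 4. Fat minors of the graphs $G_h$

In this section $d=3$, and $G_h$ is the graph of maximum degree at most four from Section 3.

A *$3$-fat model* of a graph $H$ in $G$ consists of nonempty connected sets $U_v$ for $v\in V(H)$, and $U_u$–$U_v$ paths $E_{uv}$ for $uv\in E(H)$. Each $E_{uv}$ meets $U_u\cup U_v$ only in its ends. Any two of these objects must be at distance at least three, except for pairs $U_v,E_e$ with $v$ an end of $e$. If such a model exists, $H$ is a *$3$-fat minor* of $G$.

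An *$(M,A)$-quasi-isometry* from $G$ to $H$ is a map $\varphi:V(G)\to V(H)$ such that every vertex of $H$ is within distance $A$ of the image, and for all $u,v$,
$$M^{-1}\operatorname{dist}_G(u,v)-A\le \operatorname{dist}_H(\varphi(u),\varphi(v))\le M\operatorname{dist}_G(u,v)+A .$$

To exclude fat minors of large tree-width we follow the strategy of [2, Section 4]. We locate a highly connected set in the boundary of a sub-block, and split it into an upper and a lower part.

### 4.1 An explicit description

Unwinding the recursion shows that $G_h$ is a complete binary tree plus a matching. Its vertices are the binary words of length at most $h$, and its root is the empty word. Each word $w$ of length less than $h$ is adjacent to $w0$ and $w1$. The remaining edges join
$$u01^i \ \text{ to } \ u10^j\qquad\text{for } i,j\ge1 \text{ with } |u|+i+j=h .$$

Let $B(x)$ be the set of vertices with prefix $x$. Let $S(x)$ and $T(x)$ be the sets of vertices of the form $x0^j$ and $x1^j$, respectively, with $j\ge1$. If $|x|<h$, then $B(x)$ induces a copy of the good block $G_{h-|x|}$, with root $x$ and sides $S(x),T(x)$.

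Within $B(x)$, only the vertices of $\{x\}\cup S(x)\cup T(x)$ can have neighbours outside $B(x)$. The edges leaving $B(u0)$ from $T(u0)$ are exactly the edges leaving $B(u1)$ from $S(u1)$.

A *right spine* is a maximal sequence of vertices of the form $y,y1,y11,\dots$. *Left spines* are defined in the same way with $0$ in place of $1$. Exchanging the two letters is an automorphism of $G_h$.

**Lemma 6.** *Let $y_0,\dots,y_n$ be a spine and let $0\le i<n$. Any family of pairwise far paths from $\{y_{i+1},\dots,y_n\}$ to $\{y_0,\dots,y_i\}$ has at most five members.*

*Proof.* We may assume that the spine is a right spine. If $i=0$, every path contains $y_0$, so assume $i\ge1$.

First suppose $y_0=u0$. Put $z_b=u10^b$ for $0\le b\le n$. Then $y_a$ is matched to $z_{n+1-a}$ for $1\le a\le n$. Let $j=n+1-i$, so that $2\le j\le n$. Define
$$\Omega=B(y_{i+1})\cup\bigl(B(z_1)\setminus B(z_j)\bigr),\qquad X=\{y_i0,\ y_i,\ z_j\},\qquad X'=\{z_0,\ z_01\}.$$
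Each of $X,X'$ has diameter at most two, so each meets at most one path of the family.

Call the three disjoint sets $B(y_i0)$, $B(z_j)$ and $B(z_01)$ *gates*. Their roots lie in $X\cup X'$. Define their *entrances* to be $T(y_i0)$, $T(z_j)$ and $S(z_01)$, respectively. The entrances are matched to $S(y_{i+1})$, $S(z_{j-1}1)$ and $T(z_1)$, all of which lie in $\Omega$. So every edge leaving a gate from its entrance ends in $\Omega$.

The vertices $y_{i+1},\dots,y_n$ are matched to $z_{j-1},\dots,z_1$, and these edges lie inside $\Omega$. It follows from the description above that every edge leaving $\Omega$ ends in $X\cup X'$ or in an entrance.

Consider a path of the family that avoids $X\cup X'$. It starts in $\Omega$, and it ends outside $\Omega$ and outside the gates. After its last vertex in $\Omega$, it enters a gate at the entrance. It cannot leave that gate from the root or from the entrance, so it leaves from the opposite side. It therefore contains a path within the gate that joins the two sides and avoids the root.

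By (R), at most one path of the family does this in each gate. The family thus has at most $2+3=5$ members.

If $y_0$ is the empty word, the vertices of the spine have no matching edges. The same argument applies with $\Omega=B(y_{i+1})$, $X=\{y_i0,y_i\}$, $X'=\emptyset$ and the single gate $B(y_i0)$. ∎

### 4.2 Proof of Theorem 3

**Part 1.** Take a tree-decomposition of $G_h$ of width $w$. The closed neighbourhoods of the $S$–$T$ paths are connected sets, and by (R) no three of them are pairwise disjoint.

A family of subtrees of a tree with no three pairwise disjoint members can be hit by two nodes [9]. Hence the union $W$ of two bags meets all these neighbourhoods. The closed neighbourhood of $W$ separates $S$ from $T$ and has at most $10(w+1)$ vertices. By (2), $w+1\ge h/20$.

**Part 2.** Suppose $G=G_h$ has a $3$-fat model of a graph $H$ of tree-width at least $307$. Let $H^*$ be obtained from $H$ by subdividing each edge once. Its tree-width is also at least $307$.

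Associate a *part* of $G$ with each vertex of $H^*$. For an original vertex $v$, the part is $U_v$. For the vertex subdividing $e$, it is the interior of $E_e$. The parts are nonempty, connected and pairwise disjoint. Parts of adjacent vertices are joined by an edge, and parts of distinct nonadjacent vertices are at distance at least three.

By the duality theorem of Seymour and Thomas [15], $H^*$ has a *haven* of order $308$. This assigns to each $Z\subseteq V(H^*)$ with $|Z|<308$ the vertex set $\beta(Z)$ of a component of $H^*-Z$, so that $\beta(Z')\subseteq\beta(Z)$ whenever $Z\subseteq Z'$. Put $\beta(Z)=\emptyset$ for $|Z|\ge308$.

For $Y\subseteq V(G)$, let $\pi(Y)$ be the set of vertices of $H^*$ whose parts meet $Y$, and define
$$\rho(Y)=\min\{|Z| : Z\subseteq V(H^*),\ \beta(Z)\cap\pi(Y)=\emptyset\}.$$
The function $\rho$ is monotone. It is subadditive because $\beta(Z\cup Z')\subseteq\beta(Z)\cap\beta(Z')$. It is at most $1$ on singletons, and $\rho(V(G))=308$. We prove three further properties.

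**(a)** *Let $\partial Y$ be the set of vertices of $Y$ with a neighbour outside $Y$. Then*
$$\min\{\rho(Y),\rho(V(G)\setminus Y)\}\le\rho(\partial Y).$$

Let $Z$ attain $\rho(\partial Y)$. The union of the parts indexed by $\beta(Z)$ is empty or connected, and it avoids $\partial Y$. So it avoids $Y$ or avoids $V(G)\setminus Y$. This proves (a).

**(b)** *If $\rho(Y),\rho(Y')\ge26$, then $G$ has six pairwise far $Y$–$Y'$ paths.*

For $|Z|\le25$, the connected set $\beta(Z)$ meets both $\pi(Y)$ and $\pi(Y')$. By Menger's theorem, $H^*$ has $26$ disjoint $\pi(Y)$–$\pi(Y')$ paths.

Every edge between two of these paths has a subdivision vertex as an end. That vertex has degree two, so it is an end of its own path. Charge the edge to that path. Each path is charged at most twice, so there are at most $52$ such edges.

By Turán's theorem, a graph with $26$ vertices and average degree at most four has an independent set of size at least $26/5$. Hence six of the paths are pairwise nonadjacent. The corresponding six unions of parts are connected and pairwise at distance at least three, and each meets both $Y$ and $Y'$. This proves (b).

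**(c)** *Every spine $Y$ satisfies $\rho(Y)\le51$.*

Otherwise take the shortest initial segment of $Y$ with $\rho$-value at least $26$. Its value is exactly $26$, so the rest of $Y$ has value at least $26$. Now (b) contradicts Lemma 6. This proves (c).

Choose a longest word $x$ with $\rho(B(x))\ge103$. It is not a leaf, and
$$\rho(B(x))\le1+\rho(B(x0))+\rho(B(x1))\le205 .$$
The set $\partial B(x)$ lies in the union of two spines, so $\rho(\partial B(x))\le102$ by (c). By (a), $\rho(V(G)\setminus B(x))\le102$. Therefore
$$308=\rho(V(G))\le205+102=307,$$
a contradiction.

**Part 3.** Let $\varphi$ be an $(M,A)$-quasi-isometry from $G_h$ to a graph $H$ with no $K_t$ minor. There is a constant $C=C(M,A)$ with the following two properties.

- For each $S$–$T$ path $P$ in $G_h$, some $\varphi(S)$–$\varphi(T)$ path in $H$ has all its vertices within distance $C$ of $\varphi(P)$. To find it, join the images of consecutive vertices by shortest paths.
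- For each $\varphi(S)$–$\varphi(T)$ path $Q$ in $H$, some $S$–$T$ path in $G_h$ has its whole image within distance $C$ of $Q$. To find it, choose for each vertex of $Q$ a vertex mapped within distance $A$ of it, using exact preimages in $S$ and $T$ for the ends. Consecutive choices are at distance at most $M(3A+1)$, and we join them by shortest paths.

By the second property and (R), $H$ has no three $\varphi(S)$–$\varphi(T)$ paths pairwise at distance at least $2C+3M+A$. By Liu's theorem, at most $a$ balls of radius $b$ separate $\varphi(S)$ from $\varphi(T)$, where $a$ and $b$ depend only on $M,A,t$.

For each centre, choose a vertex of $G_h$ mapped within distance $A$ of it. By the first property, the balls of radius $M(b+C+2A)$ around the chosen vertices separate $S$ from $T$. Since $G_h$ has maximum degree at most four, the total size of these balls is bounded in terms of $M,A,t$. For large $h$ this contradicts (2). ∎
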